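# Random-Order Covering by Charging Layers: Box Constraints and Group Steiner Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a polynomial-time $O(\log(mk))$-competitive algorithm for covering integer programs with box constraints, where $k$ rows on $m$ variables arrive in random order. This answers a question of Gupta, Kehne and Levin (FOCS 2021). For random-order group Steiner tree with $n$ vertices and polynomially many groups, we obtain ratios $O(\log^2 n)$ on trees and $O(\log^3 n)$ on general graphs. These improve the known online bounds by a logarithmic factor and match the offline bounds of Garg, Konjevod and Ravi. Both results follow from one reduction, which runs the layer-charging scheme of Jabal Ameli, Sanità and Venzin without any prediction.

## 1. Introduction

An adversary fixes $k$ requests, which then arrive in uniformly random order. Each request must be served on arrival, and purchases are irrevocable. The competitive ratio is the expected cost divided by the offline optimum $\mathrm{OPT}$. Instances are assumed feasible. Inside $O(\cdot)$, $\log x$ means $\log(2+x)$.

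**Covering integer programs (CIPs) with box constraints.** The problem is
$$\min\{c\cdot z:\ a_i\cdot z\ge 1\ \ (i=1,\dots,k),\ \ 0\le z\le u,\ \ z\in\mathbb Z^m\},$$
with nonnegative data and $u_j\in\mathbb Z_{>0}\cup\{\infty\}$. The vectors $c$ and $u$ are known, and the rows $a_i$ arrive online. Let $f$ be a known bound on the number of nonzeros in a row; $f=m$ is always allowed. Let $\Delta\le k$ be the largest number of nonzeros in a column.

**Group Steiner tree.** We know an edge-weighted graph with $n$ vertices and a root $o$. A request is a group of vertices, one of which must be connected to $o$. Let $N$ be a known bound on the group size; $N=n$ is always allowed.

### Previous results

Gupta, Kehne and Levin [GKL21] obtained ratio $O(\log(mk))$ in random order for set cover and for CIPs *without* box constraints. They asked whether the same holds with box constraints. In [GKL24] they settled the special case of unweighted set multicover, and also treated non-metric facility location.

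Gupta, Molinaro and Russo [GMR25] unified these results. They call box constraints "a key open question", even for unweighted multiset multicover. In 2026, Koutsoutis, Lerner, Levin and Yu [KLLY26] extended this line of work to node-weighted Steiner forest.

For our two problems, the best random-order bounds we know of are those inherited from adversarial order. They are due to Gupta and Nagarajan [GN14] and to Alon, Awerbuch, Azar, Buchbinder and Naor [AAABN06].

| Problem | Previous bound | This paper | Offline, polynomial time |
|---|---|---|---|
| CIP with box constraints | $O(\log f\cdot\log\Delta)$ [GN14] | $O(\log f+\log\Delta)$ | $O(\log\Delta)$ [KY05] |
| Group Steiner, trees | $O(\log^2 n\log k)$ [AAABN06] | $O(\log N\log(nk))$ | $O(\log N\log k)$ [GKR00] |
| Group Steiner, graphs | $O(\log^3 n\log k)$ [AAABN06] | $O(\log n\log N\log(nk))$ | $O(\log n\log N\log k)$ [GKR00, FRT04] |

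### New results

All our algorithms are randomized, and none needs to know $k$ or $\mathrm{OPT}$.

**Theorem 1.** Random-order CIPs with box constraints admit a polynomial-time algorithm with ratio $O(\log f+\log\Delta)$, and hence $O(\log(mk))$.

This is optimal when $m$ is polynomial in $k$, by the $\Omega(\log k)$ lower bound for random-order set cover [GKL21]. The bound in terms of $f$ and $\Delta$ sharpens the one in [GKL21] even for set cover.

**Theorem 2.** Random-order group Steiner tree admits polynomial-time algorithms with ratio

- (a) $O(h\log N+\min\{h,\log N\}\log k)$ on trees of height $h$;
- (b) $O(\log N\log(nk))$ on all trees;
- (c) $O(\log n\log N\log(nk))$ on all graphs.

A random-order algorithm is also an offline algorithm. Offline, ratio $O(\log^{2-\varepsilon}n)$ on trees is impossible unless NP has randomized quasi-polynomial algorithms [HK03]. So the exponent 2 in (b) is optimal under that assumption.

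We also allow part of the order to be adversarial. In the *$\eta$-pinned model*, the adversary fixes in advance the positions of $\eta$ of the requests. The other requests fill the remaining positions in uniformly random order. The algorithm knows neither $\eta$ nor which requests are pinned.

**Theorem 3.** In the $\eta$-pinned model, CIPs with box constraints admit an algorithm with ratio $O(\log f\log\eta+\log\Delta)$ and expected polynomial running time.

Bounds of this shape were known for set cover when the algorithm is given a prediction [JSV25] or a corrupted sample [HKLNP26] in advance. Theorem 3 uses neither.

### The idea and its sources

Jabal Ameli, Sanità and Venzin [JSV25] decompose a predicted request set into *layers*, each serving half of what remains. Their algorithm ICE ("iteratively charge expenses") serves requests online and buys a whole layer whenever its expenses have paid for it.

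We keep this scheme but compute the layers from the past requests. Such a layer need not serve any future request. We only ask that it can be *repaired* to serve the next request with probability $1/2$, and that the repair costs be small in total on every sequence. In random order, this forces one of two outcomes. Either our expenses are comparable to the repair costs, or a layer removes a constant fraction of the remaining demand.

This dichotomy, the logarithmic potential, and random spending in proportion to expenses come from LearnOrCover [GKL21]. That algorithm buys a thin sample of individual resources, which must make proportional progress by itself. Buying whole layers and allowing repairs removes this requirement. What is left for each problem is a worst-case statement, to which knapsack-cover inequalities and dependent rounding apply.

## 2. The reduction

There are $m$ resources with costs $c_j>0$; free resources are taken in advance. A solution is a vector $z\in\mathbb Z_{\ge0}^m$, and we write $c(z)=c\cdot z$. The solutions that *serve* a request form an upward-closed set. *Buying* a vector adds it to the current solution. We assume $\mathrm{OPT}>0$.

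Let $\mathrm{opt}(r)$ be the optimum for the single request $r$. We assume that we can compute a *default solution* for $r$ of cost at most $2\,\mathrm{opt}(r)$. Summing over the $k$ requests, put
$$\Lambda=\frac1{\mathrm{OPT}}\sum_r\mathrm{opt}(r)\le k .$$

**Forecasters.** A *forecaster* maps a request sequence $H$ and a random seed $\omega$ to a *layer* $L(H,\omega)\in\mathbb Z_{\ge0}^m$. Given also a request $r$, it either fails or returns a *repair* $A(H,\omega,r)\in\mathbb Z^m_{\ge0}$ such that $L+A$ serves $r$. Let $\tau(H,r)$ be the expected cost of the repair, with failure counted as $0$.

For $\gamma\ge1$, we call it a *$(\gamma,\rho)$-forecaster* if the following hold for every fixed sequence $r_1,\dots,r_k$, where $H_t=(r_1,\dots,r_{t-1})$.

- **(F1)** $\mathbb E\,c(L(H_t,\omega))\le\gamma\,\mathrm{OPT}$ for every $t$.
- **(F2)** It fails on $(H_t,r_t)$ with probability at most $1/2$, for every $t$.
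- **(F3)** $\sum_t\tau(H_t,r_t)\le\rho\,\mathrm{OPT}$.

Layers at different times need not be related in any way.

**The algorithm.** We store the history and seed of every layer we buy. At step $t$, the *offers* for a request $r$ are its default solution and all successful repairs for $r$ of layers bought before step $t$. Buying any offer serves $r$.

Let $\kappa_t(r)$ be the cost of the cheapest offer. It is nonincreasing in $t$ and at most $2\,\mathrm{OPT}$. When $r_t$ arrives:

1. Buy its cheapest offer, and record the *expense* $e_t=\kappa_t(r_t)$.
2. Draw a fresh seed $\omega_t$ and an independent uniform $\xi_t\in[0,1]$. Let $L_t=L(H_t,\omega_t)$. Buy $L_t$ if $\xi_t\,c(L_t)\le e_t$.

Step 2 is a memoryless form of the ICE rule. Given $e_t$ and $L_t$, its expected cost is at most $e_t$.

Section 6 will replace Step 1 by another rule, so we prove the main lemma in that generality.

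**Lemma 4 (charging).** Consider the $\eta$-pinned model, and let $G$ be the set of unpinned positions. Suppose Step 1 is any rule that records an expense $e_t\in[0,\kappa_t(r_t)]$. The rule may depend on $r_1,\dots,r_t$, on the randomness of earlier steps, and on independent auxiliary random bits. Then
$$\mathbb E\sum_{t\in G}e_t\le\bigl(8\rho+4\gamma+64\gamma\ln(1+\Lambda)\bigr)\,\mathrm{OPT}.$$

*Proof.* Put $P=4\gamma\,\mathrm{OPT}$, so that $e_t\le P$. Let $\mathcal F_t$ consist of the auxiliary bits and everything that happens before step $t$. Let $U_t$ be the multiset of unpinned requests that have not arrived before step $t$. Define
$$\Phi_t=\sum_{r\in U_t}\kappa_t(r),\qquad T_t=\sum_{r\in U_t}\tau(H_t,r).$$
Both are determined by $\mathcal F_t$. The sequence $\Phi_t$ is nonincreasing, and $\Phi_1\le2\Lambda\,\mathrm{OPT}$.

For $t\in G$, the request $r_t$ is uniform in $U_t$ given $\mathcal F_t$. Hence
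$$\bar e_t:=\mathbb E[e_t\mid\mathcal F_t]\le\Phi_t/|U_t|.$$
We divide the steps $t\in G$ into three types, each determined by $\mathcal F_t$.

*Type 1: $\Phi_t\le P$.* Let $s$ be the first such step. The expenses of all steps in $G$ from $s$ onward total at most $\sum_{r\in U_s}\kappa_s(r)=\Phi_s\le P$.

*Type 2: $P<\Phi_t\le8T_t$.* Here
$$\bar e_t\le8T_t/|U_t|=8\,\mathbb E[\tau(H_t,r_t)\mid\mathcal F_t].$$
Since (F3) holds for every order, these steps contribute at most $8\rho\,\mathrm{OPT}$ in expectation.

*Type 3: $\Phi_t>\max\{P,8T_t\}$.* Call $r\in U_t$ *helped* if $c(L_t)\le P$ and the repair $A_t(r)=A(H_t,\omega_t,r)$ succeeds. By (F1) and Markov's inequality, $c(L_t)>P$ has probability at most $1/4$. By (F2), applied to the sequence $(H_t,r)$, each $r$ is therefore helped with probability at least $1/4$. Define
$$W_t=\sum_{r\text{ helped}}\bigl(\kappa_t(r)-c(A_t(r))\bigr).$$
Then $\mathbb E[W_t\mid\mathcal F_t]\ge\Phi_t/4-T_t\ge\Phi_t/8$.

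We claim that
$$\Phi_t-\Phi_{t+1}\ge\mathbf 1\{\xi_t\le e_t/P\}\cdot W_t .$$
If $\xi_t\le e_t/P$ and $c(L_t)\le P$, the layer is bought. Then $\kappa_{t+1}(r)\le c(A_t(r))$ for every helped $r$, which gives the claim. Otherwise the right side is zero.

Given $\mathcal F_t$, the variable $W_t$ depends only on $\omega_t$, which is independent of $(e_t,\xi_t)$. Therefore
$$\mathbb E[\Phi_t-\Phi_{t+1}\mid\mathcal F_t]\ge\frac{\bar e_t}{P}\cdot\frac{\Phi_t}{8}.$$
Because $\Phi_t>P$, we also have
$$\ln\frac{P+\Phi_t}{P+\Phi_{t+1}}\ge\frac{\Phi_t-\Phi_{t+1}}{P+\Phi_t}\ge\frac{\Phi_t-\Phi_{t+1}}{2\Phi_t}.$$
Combining the last two displays gives
$$\bar e_t\le16P\;\mathbb E\Bigl[\ln\frac{P+\Phi_t}{P+\Phi_{t+1}}\Bigm|\mathcal F_t\Bigr].$$
These logarithms are nonnegative at every step, pinned or not, and they telescope. So Type 3 steps contribute at most $16P\ln(1+\Phi_1/P)\le16P\ln(1+\Lambda)$ in expectation.

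Adding the three contributions proves the lemma. ∎

The expected cost of the algorithm is at most $2\,\mathbb E\sum_te_t$. Taking $\eta=0$ gives the reduction.

**Theorem 5.** A $(\gamma,\rho)$-forecaster yields a random-order algorithm with ratio $O(\rho+\gamma\log\Lambda)$. It makes $O(k^2)$ calls to the forecaster.

## 3. A small fractional solution that moves little

Both of our forecasters round a fractional vector that has cost $O(\mathrm{OPT})$ and total upward movement $O(\log f)\cdot\mathrm{OPT}$. The update is the standard one [BN09, GN14], and a related trade-off appears in [BBLS23]. We give a direct proof that needs no estimate of $\mathrm{OPT}$.

A *separator* is a deterministic routine that takes a request $r$ and a vector $x\in\mathbb R_{\ge0}^m$. It either *accepts* $x$ or returns $\alpha\in[0,1]^m$ such that:

- $\alpha$ has at most $f$ nonzero entries;
- $\alpha\cdot z\ge1$ for every $z$ serving $r$;
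- $\alpha\cdot x<1/2$.

**The procedure $\mathrm{Raise}(x,r)$.** While the separator returns some $\alpha$, let $J$ be its support, let $\delta=\min_{j\in J}c_j/\alpha_j$, and set
$$x_j\leftarrow x_j+\frac{\delta}{c_j}\Bigl(\alpha_jx_j+\frac1f\Bigr)\qquad(j\in J).$$
Output the accepted vector.

A coordinate attaining $\delta$ is below $1/\alpha_j$ before the update and becomes at least $2x_j+1/f$. So if all nonzero coefficients are at least $\alpha_{\min}$, there are $O(m\log(f/\alpha_{\min}))$ iterations.

**The fractional process.** Let $\ell=\lceil\log_2(2f+2)\rceil$, $x^0=0$ and $D_0=0$. On request $r_t$, set
$$y^t=\mathrm{Raise}(x^{t-1},r_t),\qquad D_t=D_{t-1}+c(y^t-x^{t-1}).$$
Then halve $y^t$ as long as its cost exceeds $D_t/\ell$, and call the result $x^t$.

**Lemma 6.** On every request sequence, $D_k\le30\ell\,\mathrm{OPT}$, and $c(x^t)\le30\,\mathrm{OPT}$ for all $t$. If the halvings are omitted, the final vector costs at most $3\ell\,\mathrm{OPT}$.

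*Proof.* Let $z^*$ be an optimal solution. For $z_j^*>0$ put $w_j=1+fx_j/z_j^*$, and define
$$\Psi(x)=\sum_{j:\,z_j^*>0}c_jz_j^*\log_2\min\{w_j,\,2f+2\}.$$
Then $0\le\Psi\le\ell\,\mathrm{OPT}$. Halving $x$ lowers $\Psi$ by at most $\mathrm{OPT}$.

Consider one iteration of Raise. It increases $c(x)$ by $\delta(\alpha\cdot x+|J|/f)\le3\delta/2$.

Let $J'=\{j\in J:x_j<z_j^*\}$, evaluated before the update. For $j\in J'$, the number $w_j$ grows by a factor of at least $1+v_j$, where
$$v_j=\frac\delta{c_j}\min\Bigl\{\alpha_j,\frac1{z_j^*}\Bigr\}\le1 .$$
For these $j$ we have $(1+v_j)w_j\le2f+2$. Since $\log_2(1+v_j)\ge v_j$, the $j$-th term of $\Psi$ grows by at least $\delta\min\{\alpha_jz_j^*,1\}$. No term decreases. Moreover,
$$\sum_{j\in J'}\alpha_jz_j^*\ge\alpha\cdot z^*-\alpha\cdot x>\frac12 .$$
So $\Psi$ grows by at least $\delta/2$, which is at least one third of the increase in cost. This proves the claim about the process without halvings.

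Now include the halvings. Let $D=D_k$, which we may assume positive, and let $s$ be the first step with $D_s\ge D/2$. The raises in steps $s,\dots,k$ add cost at least $D/2$, so they increase $\Psi$ by at least $D/6$.

Each halving in these steps removes cost at least $D_s/(2\ell)\ge D/(4\ell)$. The total cost ever removed is at most $D$, so there are at most $4\ell$ such halvings. Hence
$$D/6-4\ell\,\mathrm{OPT}\le\ell\,\mathrm{OPT}.$$
This gives $D\le30\ell\,\mathrm{OPT}$ and $c(x^t)\le D/\ell\le30\,\mathrm{OPT}$. ∎

## 4. Box constraints: proof of Theorem 1

Say that $z\in\mathbb Z^m_{\ge0}$ serves the row $a$ if $a\cdot\min(z,u)\ge1$, with the minimum taken coordinatewise. This condition is upward closed. When our purchases sum to $z$, we output $\min(z,u)$. The output is nondecreasing, respects the box, and costs at most $c(z)$.

A single row is a minimum knapsack problem. A default solution comes from a standard 2-approximation, after capping $u_j$ at $\lceil1/a_j\rceil$ and splitting multiplicities in binary.

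Restricting an optimal solution to the support of a row serves that row. Each variable lies in at most $\Delta$ rows, so $\Lambda\le\Delta$.

**Separator.** We use knapsack-cover inequalities as in [CFLP00, KY05]. Given $a$ and $x$, put
$$K=\{j:8x_j\ge u_j\},\qquad b=1-\sum_{j\in K}a_ju_j .$$
If $b\le0$, accept. Otherwise let $\alpha_j=\min\{1,a_j/b\}$ for $j\notin K$, and $\alpha_j=0$ for $j\in K$. Accept if $\alpha\cdot x\ge1/2$, and return $\alpha$ otherwise.

To check validity, let $z$ serve $a$. Then $\sum_{j\notin K}a_jz_j\ge b$. If some $j\notin K$ has $z_j\ge1$ and $a_j\ge b$, then $\alpha\cdot z\ge1$ at once. Otherwise $\alpha\cdot z=\sum_{j\notin K}a_jz_j/b\ge1$.

Each nonzero $\alpha_j$ is at least $\min\{1,a_j\}$, so Raise takes polynomially many iterations. Each iteration applies an affine map with coefficients of polynomial bit length, so all numbers stay of polynomial size.

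**Rounding.** The seed consists of independent uniform numbers $\theta_j\in[0,1)$. Define
$$R(x)_j=\lfloor8x_j+\theta_j\rfloor .$$
For a fixed seed, $R$ is monotone in $x$. Each $R(x)_j$ has mean $8x_j$ and variance at most $8x_j$.

**Lemma 7.** If the separator accepts $y$ for the row $a$, then $R(y)$ serves $a$ with probability at least $5/9$.

*Proof.* Take $K,b,\alpha$ as defined for $y$. We have $R(y)_j\ge u_j$ for $j\in K$, and $R(y)_j\le u_j$ for $j\notin K$. If $b\le0$, the row is always served.

Otherwise, $Y=\alpha\cdot R(y)$ has mean $\mu\ge4$ and variance at most $\mu$. By Chebyshev's inequality,
$$\Pr[Y<1]\le\frac{\mu}{(\mu-1)^2}\le\frac49 .$$
If $Y\ge1$, then $\sum_{j\notin K}a_jR(y)_j\ge bY\ge b$, so the row is served. ∎

**Forecaster.** On history $H_t$, the layer is $R(x^{t-1})$. For a request $r$, compute $y=\mathrm{Raise}(x^{t-1},r)$. If $R(y)$, with the same seed, serves $r$, return the repair $R(y)-R(x^{t-1})$. Otherwise fail.

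Lemma 6 gives (F1) with $\gamma=240$, and Lemma 7 gives (F2). Since $\tau(H_t,r_t)\le8\,c(y^t-x^{t-1})$, Lemma 6 gives (F3) with $\rho=240\ell$. Theorem 5 now gives ratio $O(\log f+\log\Delta)$. ∎

## 5. Group Steiner tree: proof of Theorem 2

The resources are the edges, and the default solution is a shortest path. We contract zero-cost edges and discard groups that contain the root. The remaining groups still arrive in random order.

### 5.1 Trees of height $h$

**Separator.** Accept $x$ if it supports a flow of value $1/2$ from $o$ to the group $g$. Otherwise some cut of capacity below $1/2$ separates $o$ from $g$. For each vertex of $g$, keep one cut edge on its root path, and return the indicator vector of the kept edges. Thus we may take $f=N$.

**Layers.** We use the rounding of Garg, Konjevod and Ravi [GKR00]. Applied to $x$ itself, it would not allow cheap repairs. Raising one cheap edge can open a large flow through an expensive subtree that the layer probably missed. We therefore first raise each edge in proportion to the fractional cost below it.

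Let $T_e$ consist of the edge $e$ and all edges below it. Define
$$M_e=\sum_{e'\in T_e}c_{e'}x_{e'},\qquad\tilde x_e=x_e+\frac{M_e}{h\,c_e}.$$
Each edge lies in at most $h$ of the sets $T_e$, so $c(\tilde x)\le2c(x)$.

For a vertex $v$, let $p_v$ be the minimum of $1$ and the values $\tilde x_e$ on the root path of $v$. In particular, $p_o=1$.

A *trial* marks each edge from a parent $v$ to a child $w$ independently with probability $p_w/p_v$, where $0/0=0$. It outputs the marked component of the root. A trial reaches $v$ with probability $p_v$, so its expected cost is at most $2c(x)$.

Put $\lambda=1+\min\{h,\ln N\}$.

**Lemma 8 (repair).** Suppose $y\ge x$ is accepted for $g$, and let $d=c(y-x)$. With probability at least $1/(4\lambda)$, a trial for $x$ reaches a vertex within distance $4(h+1)d$ of $g$.

*Proof.* Take a flow of value $1/2$ from $o$ to $g$ under capacities $y$. Let $\phi(v)$ be the amount ending at $v\in g$, and let $\phi_e\le y_e$ be the flow on edge $e$.

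*Step 1: truncate the flow.* Call $e$ *overloaded* if $\phi_e>\tilde x_e$. An overloaded edge has $y_e>\tilde x_e$, that is,
$$M_e<h\,c_e(y_e-x_e).\tag{1}$$

For $v\in g$, let $v'$ be the upper endpoint of the first overloaded edge on the path from $o$ to $v$. If there is none, let $v'=v$. Let $Q$ be the set of overloaded edges with no overloaded edge above them. The sets $T_e$ for $e\in Q$ are disjoint. Using (1) in the last step,
$$\sum_{v\in g}\phi(v)\,\mathrm{dist}(v',v)=\sum_{e\in Q}\sum_{e'\in T_e}c_{e'}\phi_{e'}\le d+\sum_{e\in Q}M_e\le(h+1)d .$$

So the vertices $v$ with $\mathrm{dist}(v',v)>4(h+1)d$ carry total weight at most $1/4$. Discard their weight, and move the weight of every other $v$ to $v'$. This gives positive weights $\psi(w)$ on a set $W$ of at most $N$ vertices, with total weight $s\in[1/4,1/2]$. Every vertex of $W$ is within distance $4(h+1)d$ of $g$.

Let $F(v)$ be the total $\psi$-weight in the subtree of $v$. If $F(v)>0$, no edge $e$ on the root path of $v$ is overloaded. Hence $F(v)\le\phi_e\le\tilde x_e$ for each such edge. As $F(v)\le1$, we get
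$$F(v)\le p_v\qquad\text{for all }v.\tag{2}$$

*Step 2: the trial is likely to reach $W$.* This is the second-moment form of the analysis in [GKR00]. Let
$$Z=\sum_{w\in W}\frac{\psi(w)}{p_w}\,\mathbf 1\{w\text{ is reached}\}.$$
Then $\mathbb EZ=s$. Write $w\wedge w'$ for the lowest common ancestor. Both $w$ and $w'$ are reached with probability $p_wp_{w'}/p_{w\wedge w'}$, so
$$\mathbb EZ^2=\sum_{w\in W}\psi(w)\sum_{w'\in W}\frac{\psi(w')}{p_{w\wedge w'}} .$$

Fix $w$. Let $s=F_0\ge F_1\ge\dots\ge F_q\ge\psi(w)$ be the values of $F$ along its root path, where $q\le h$. By (2) and the inequality $1-a\le\ln(1/a)$, the inner sum is at most
$$1+\sum_{i<q}\frac{F_i-F_{i+1}}{F_i}\le1+\min\Bigl\{h,\ \ln\frac s{\psi(w)}\Bigr\}.$$
By concavity, $\sum_w\psi(w)\ln(s/\psi(w))\le s\ln N$. Hence $\mathbb EZ^2\le s\lambda$, and
$$\Pr[Z>0]\ge\frac{(\mathbb EZ)^2}{\mathbb EZ^2}\ge\frac s\lambda\ge\frac1{4\lambda}.\qquad∎$$

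**Forecaster.** On history $H_t$, the layer is the union of $\lceil4\lambda\rceil$ independent trials for $x^{t-1}$. For a group $g$, compute
$$d=c\bigl(\mathrm{Raise}(x^{t-1},g)-x^{t-1}\bigr).$$
The repair is a shortest path from the layer, including the root, to $g$. Fail if this path is longer than $4(h+1)d$.

By Lemma 8, the failure probability is at most $1/e<1/2$. Lemma 6 gives
$$\gamma=60\lceil4\lambda\rceil,\qquad\rho=120(h+1)\ell=O(h\log N).$$
Theorem 5, with $\Lambda\le k$, proves part (a).

### 5.2 Arbitrary trees

We reduce the height to $O(\log n)$ at a constant loss, by a standard use of heavy paths and doubling.

The heavy-path decomposition partitions the edges of the tree $T$ into downward paths. Every root-to-leaf path uses edges from at most $1+\log_2n$ of them. For $v\ne o$, let $\Pi$ be the path containing the parent edge of $v$, and let $\mathrm{top}(\Pi)$ be its highest vertex. Set
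$$\pi(v)=(\Pi,i),\qquad i=\lceil\log_2\mathrm{dist}(\mathrm{top}(\Pi),v)\rceil,$$
and set $\pi(o)=o$.

Define a tree $T'$ on the image of $\pi$. The parent of $(\Pi,i)$ is $\pi(\mathrm{top}(\Pi))$, and the edge between them costs $2^i$. The height of $T'$ is at most $1+\log_2n$. We replace each group $g$ by $\pi(g)$, which is no larger.

*The optimum grows by a factor of at most 4.* Let $S$ be a subtree of $T$ containing $o$. Its image under $\pi$ is closed under taking parents. If $S$ uses edges of $\Pi$, they form a prefix of $\Pi$, say of length $a$. The corresponding edges of $T'$ cost at most $\sum_{i\le\lceil\log_2a\rceil}2^i\le4a$.

*Solutions map back online at no extra cost.* When the edge above $(\Pi,i)$ is bought, buy the longest prefix of $\Pi$ of length at most $2^i$. By induction on depth, $v$ is connected to $o$ in $T$ whenever $\pi(v)$ is connected to $o$ in $T'$.

Applying part (a) to $T'$ proves part (b).

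### 5.3 Arbitrary graphs

We use the following consequence of [FRT04] and [Gup01]. For every $n$-point metric, one can sample in polynomial time a weighted tree on the same points that contracts no distance and stretches each distance by $O(\log n)$ in expectation.

Sample such a tree for the shortest-path metric, independently of the arrival order. Its expected optimum is $O(\log n)\cdot\mathrm{OPT}$. Run the algorithm of part (b) on it, and replace each purchased tree edge by a shortest path in the graph. This proves part (c). ∎

## 6. Pinned requests: proof of Theorem 3

We apply the charging rule a second time, now to copies of a worst-case online algorithm.

A *$\sigma$-half-cover* is a randomized online algorithm that maintains vectors $0=Z_0\le Z_1\le\cdots$. On every fixed sequence, it must satisfy
$$\Pr[Z_t\text{ serves }r_t]\ge\tfrac12\ \text{ for all }t,\qquad\mathbb E\,c(Z_k)\le\sigma\,\mathrm{OPT}.$$

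**Theorem 9.** A $(\gamma,\rho)$-forecaster and a $\sigma$-half-cover together give ratio $O(\rho+\gamma\log\Lambda+\sigma\log\eta)$ in the $\eta$-pinned model.

*Proof.* Simulate independent copies $Z^1,Z^2,\dots$ of the half-cover on the whole request sequence. Copy $i$ has an account $\beta_i$, initially $0$. Replace Step 1 by the following rule.

> Let $i=i_t$ be the least index such that $Z^i_t$ serves $r_t$. Record the expense
> $$e_t=\min\{\kappa_t(r_t),\ c(Z^i_t)-\beta_i\}$$
> and add it to $\beta_i$. If now $\beta_i=c(Z_t^i)$, buy the part of $Z^i_t$ not yet bought for copy $i$. Otherwise buy the cheapest offer, which costs exactly $e_t$.

Either way, $r_t$ is served. Copies are simulated only when needed, and $\mathbb E\,i_t\le2$.

We always have $\beta_i\le c(Z_t^i)$, and the purchases for copy $i$ cost at most $\beta_i$. So copies, offers and layers each cost at most $\mathbb E\sum_te_t$ in expectation.

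Lemma 4 bounds the expenses at unpinned positions. For $\eta\ge1$, let $I$ be the largest index $i_t$ at a pinned position. Then
$$\sum_{t\text{ pinned}}e_t\le\sum_{i\le I}c(Z_k^i).$$

Condition on the arrival order. The event $I\ge i$ says that copies $1,\dots,i-1$ all fail on some pinned request. It is independent of copy $i$ and has probability at most $\min\{1,\eta2^{1-i}\}$. The expected pinned expenses are therefore at most
$$\sigma\,\mathrm{OPT}\sum_{i\ge1}\min\{1,\eta2^{1-i}\}\le(3+\log_2\eta)\,\sigma\,\mathrm{OPT}.\qquad∎$$

For CIPs, run the fractional process without halvings and apply $R$ with one fixed seed. By Lemmas 6 and 7, this is a $24\ell$-half-cover. With the forecaster of Section 4, Theorem 9 gives Theorem 3. ∎

## References

- **[AAABN06]** N. Alon, B. Awerbuch, Y. Azar, N. Buchbinder, J. Naor. A general approach to online network optimization problems. *ACM Trans. Algorithms*, 2006.
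- **[BBLS23]** S. Bhattacharya, N. Buchbinder, R. Levin, T. Saranurak. Chasing positive bodies. FOCS 2023.
- **[BN09]** N. Buchbinder, J. Naor. Online primal-dual algorithms for covering and packing. *Math. Oper. Res.*, 2009.
- **[CFLP00]** R. Carr, L. Fleischer, V. Leung, C. Phillips. Strengthening integrality gaps for capacitated network design and covering problems. SODA 2000.
- **[FRT04]** J. Fakcharoenphol, S. Rao, K. Talwar. A tight bound on approximating arbitrary metrics by tree metrics. *J. Comput. Syst. Sci.*, 2004.
- **[GKL21]** A. Gupta, G. Kehne, R. Levin. Random order online set cover is as easy as offline. FOCS 2021. arXiv:2111.06842.
- **[GKL24]** A. Gupta, G. Kehne, R. Levin. Set covering with our eyes wide shut. SODA 2024. arXiv:2304.02063.
- **[GKR00]** N. Garg, G. Konjevod, R. Ravi. A polylogarithmic approximation algorithm for the group Steiner tree problem. *J. Algorithms*, 2000.
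- **[GMR25]** A. Gupta, M. Molinaro, M. Russo. A learning perspective on random-order covering problems. arXiv:2511.07283.
- **[GN14]** A. Gupta, V. Nagarajan. Approximating sparse covering integer programs online. *Math. Oper. Res.*, 2014.
- **[Gup01]** A. Gupta. Steiner points in tree metrics don't (really) help. SODA 2001.
- **[HK03]** E. Halperin, R. Krauthgamer. Polylogarithmic inapproximability. STOC 2003.
- **[HKLNP26]** A. Hebbar, R. Kumar, R. Levin, J. Naor, D. Panigrahi. Online algorithms with a sample: tight bounds and adversarial robustness. arXiv:2609.21889.
- **[JSV25]** A. Jabal Ameli, L. Sanità, M. Venzin. Learning-augmented online covering problems. arXiv:2507.06032.
- **[KLLY26]** J. Koutsoutis, J. Lerner, R. Levin, J. Yu. Stochastic gradient meets randomized rounding: new algorithms for node-weighted Steiner problems. arXiv:2608.06807.
- **[KY05]** S. Kolliopoulos, N. Young. Approximation algorithms for covering/packing integer programs. *J. Comput. Syst. Sci.*, 2005.
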